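# On the exact hopping operator for rotationally invariant slave bosons at finite degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slave-boson Hamiltonians with $N$ fermion components, in a setting that covers the four-boson, spin-rotation-invariant, multiorbital and ghost formulations. We give an ordering of the matrix square roots in the hopping operator for which the electron operator is a canonical fermion projected onto a subspace. The noninteracting ($U=0$) ground-state energy is then exact for *every finite $N$* and every hopping matrix. Under a mild condition on the filling, the spurious sectors lie above an explicit gap that is uniform in $N$ and in the lattice size, so all zero-temperature correlation functions are exact as well. Without ghost orbitals, this requirement fixes the square-root factors uniquely, up to removable phases. Exactness of the ground state had previously been obtained only for four bosons, order by order in $1/N$.

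---

Slave-boson methods represent an electron by a pseudofermion times a bosonic hopping operator $z$. Many choices of $z$ agree on the physical states but differ once an approximation is made. Kotliar and Ruckenstein (KR) inserted two inverse square roots into $z$, so that their four-boson saddle point is exact at $U=0$ [1]. Fluctuations can be organized by giving the fermions $N$ components and expanding in $1/N$. With the normal-ordered KR operator they spoil the $U=0$ limit [2], whereas the first correction vanishes when normal ordering is dropped [3].

Arrigoni and Strinati turned this observation into a criterion for choosing $z$, in the work closest to ours [4]. They found a local quantum number $J$, showed that the sector $J=0$ reproduces free fermions for all $N$, and argued that it contains the ground state. Three questions remained. Their ground-state argument replaces an operator by a number at large $N$, and level crossings at finite $N$ are addressed only in a brief note. The uniqueness of $z$ was suggested but not proved. The extension to the spin-rotation-invariant formulation [5] was proposed but not carried out.

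The last question now also concerns the multiorbital [6], rotationally invariant [7] and ghost [8,9] formulations. In the rotationally invariant theories the square roots contain matrices of noncommuting operators. The form given in Ref. [7] has the correct saddle point but, as its authors note, is not fully justified as an operator identity. The normal-ordered forms of Refs. [9,10] have the correct saddle point and are exact for one boson per site. The normal-ordered KR operator also passes these two tests, so they do not settle the ordering. Gaussian fluctuations have been studied extensively [11], and the $N=1$ functional integral has been evaluated exactly on two sites [12]. To our knowledge, however, none of the three questions has been answered.

Here we answer all three. The idea is that properly ordered square roots convert the bosons into a truncated $U(N)$ rotor, which only rotates the $N$ components of an ordinary fermion.

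We work on a finite lattice and divide the spin-orbitals of each site $i$ into one or more *shells* $x$. A shell has $M$ physical orbitals $\alpha$ and $K$ pseudofermion orbitals $a$, and we fix an integer $Q$ with $M\le Q\le K$. We label the bosons by the embedding construction of Refs. [9,13]. Take auxiliary fermions $c_{x\alpha},b_{xa}$ on site $i$, with $Q$ particles in each shell, and introduce one boson $\phi_{im}$ for each state $|m\rangle$ of an orthonormal basis. An operator $O$ on these states defines the boson bilinear
$$\widehat O=\sum_{mm'}\langle m|O|m'\rangle\,\phi^\dagger_{im}\phi_{im'} .$$
Omitting the shell index, we set
$$B_{aa'}=\widehat{b^\dagger_a b_{a'}},\qquad A_{aa'}=\widehat{b_a b^\dagger_{a'}},\qquad z^0_{a\alpha}=\widehat{b^\dagger_a c_\alpha}. \tag{1}$$
The pseudofermions $f_{Sa}$ have components $S=1,\dots,N$. The constrained space $\mathcal H$ is defined, on each site and shell, by
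$$\sum_m\phi^\dagger_{m}\phi_{m}=N,\qquad \sum_S f^\dagger_{Sa}f_{Sa'}+B_{aa'}=N\delta_{aa'}. \tag{2}$$

The matrices $A$ and $B$ are nonnegative operators on $\mathbb C^K\otimes(\text{boson space})$. We define their inverse square roots by the spectral theorem, with value zero on the kernel. Our hopping operator and electron operator are
$$z_{a\alpha}=\sum_{a'a''}(B^{-1/2})_{aa'}\;z^0_{a''\alpha}\;(A^{-1/2})_{a''a'},\qquad \tilde c_{S\alpha}=\sum_a z_{a\alpha}f_{Sa}, \tag{3}$$
in the order written. The Hamiltonian is $H=H_0+U\sum_i\widehat{H^{\rm int}_i}$, where $H^{\rm int}_i$ is built from the $c$'s of site $i$ and conserves the particle number of each shell, and
$$H_0=\sum_{x\ne x'}\sum_{S\alpha\alpha'}h_{x\alpha,x'\alpha'}\,\tilde c^\dagger_{xS\alpha}\tilde c_{x'S\alpha'}+\sum_{x\alpha\alpha'}h_{x\alpha,x\alpha'}\,\widehat{c^\dagger_{x\alpha}c_{x\alpha'}} . \tag{4}$$
The Hermitian matrix $h$ is arbitrary and includes the chemical potential.

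The four-boson theory has one shell per spin direction, with $M=K=Q=1$. Then $z^0=e^\dagger s_\sigma+s^\dagger_{-\sigma}d$, and (2)–(4) give the model of Ref. [4]. More shells of this type give the bosons of Ref. [6]. One shell with $M=K=Q$ gives those of Ref. [7], and for $M=2$ the six bosons of Ref. [5]. The ghost theory has $K>M$ and $Q=(M+K)/2$. In every case, replacing the bosons by numbers turns (3) into the usual saddle-point matrix $[\Delta(1-\Delta)]^{-1/2}\langle b^\dagger c\rangle$, with $\Delta=1-B/N$.

Let $\mathcal F$ be the Fock space of canonical fermions $c_{xS\alpha}$. Let $H_F=\sum h_{x\alpha,x'\alpha'}c^\dagger_{xS\alpha}c_{x'S\alpha'}$ be the free Hamiltonian and $E_F$ its ground-state energy. Write $h_\pm=(|h|\pm h)/2$, and let $\eta\ge0$ be the smallest eigenvalue of any of the $M\times M$ diagonal blocks $(h_\pm)_{xx}$. We prove the following for every $N\ge1$.

(i) There is an isometry $\mathcal V$ from $\mathcal H$ into $\mathcal F\otimes\mathcal R$, where $\mathcal R=\bigotimes_x L^2(U(N))$, such that
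$$\tilde c_{xS\alpha}=\mathcal V^\dagger c_{xS\alpha}\mathcal V,\qquad H_0=\mathcal V^\dagger H_F\mathcal V. \tag{5}$$

(ii) Each shell has a quantum number $J_x\in\{0,\frac12,1,\dots\}$ conserved by all the $\tilde c$ and by $H_0$. The sector $\{J_x=0\}$ is mapped by $\mathcal V$ onto $\mathcal F\otimes\mathcal R_0$, where $\mathcal R_0\neq0$. For $K=M$, $\mathcal R_0$ is one-dimensional.

(iii) The ground-state energy of $H_0$ is $E_F$. If $\eta>0$, then
$$H_0\ \ge\ E_F+\frac{2\eta}{M}\Big(\frac{\eta}{\|h\|}\Big)^{M}\sum_x J_x . \tag{6}$$
For $M=K=1$ and any $h$ one has the sharper bound
$$H_0\ \ge\ E_F+\sum_x |h|_{xx}\,J_x . \tag{7}$$

(iv) For $K=M$, no other normalization of the transitions in (3) reproduces the free correlation functions, apart from phases that a unitary transformation removes. The class of normalizations is specified in (22).

The condition $\eta>0$ says that no orbital of a shell, in any basis, is orthogonal to all positive-energy levels or to all negative-energy levels. For a single band with the chemical potential strictly inside it, $\eta$ tends to a positive thermodynamic limit. Thus (6) applies to metals. Some condition is necessary, since all sectors are degenerate at $h=0$.

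We first treat a single shell, using standard facts from representation theory [14]. Let $\lambda$ be a Young diagram with at most $K$ rows and $N$ columns. Let $X_\lambda$ be the representation of $U(K)$ with this diagram, and $W_\lambda$ that of $U(N)$ with the transposed diagram. The *content* $k$ of a box is its column number minus its row number.

By skew Howe duality, the Fock space of the $f_{Sa}$ is $\bigoplus_\lambda X_\lambda\otimes W_\lambda$, and the state that fills the modes $(a,S)\in\lambda$ lies in the summand $\lambda$. The character of this decomposition and the hook-content formula give
$$\det(1+u)^K=\sum_\lambda \dim X_\lambda\,\operatorname{tr}W_\lambda(u),\qquad D_\lambda\equiv\frac{\dim X_\lambda}{\dim W_\lambda}=\prod_{\square\in\lambda}\frac{K+k}{N-k}. \tag{8}$$
The quadratic Casimir operator of $U(d)$ equals $\sum_\square(d+2k)$, summed over the diagram of the representation. An operator that transforms like a creation operator adds one box, and one that transforms like an annihilation operator removes one.

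We write the $N$ bosons in first quantization, as $N$ *replicas* $c_{T\alpha},b_{Ta}$ of the auxiliary fermions, $T=1,\dots,N$. Then $\widehat O$ is the sum of the $N$ copies of $O$. These operators are even, so we may let the replicas anticommute with the $f$'s.

Two conditions identify the boson space, and both concern rotations $w\in U(N)$ of the index $T$. Each replica has $Q$ particles in a shell exactly when every diagonal $w$ acts there as $(\det w)^Q$. Exchanging two replicas exchanges $Q$ pairs of fermions per shell. Bose symmetry therefore means that a permutation matrix $w$, applied to all shells of a site, gives a factor $(\det w)^Q$ per shell. All our operators preserve these conditions, and we impose them later.

The second constraint in (2) involves only $b$ and $f$. It selects the subspace $\mathcal G$ of their Fock space on which $U(K)$ acts as $\det^N$. The product $X_\nu\otimes X_\lambda$ contains $\det^N$ once if $\nu$ is the complement $\lambda^c$ of $\lambda$ in the $K\times N$ rectangle, and otherwise not at all. Hence
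$$\mathcal G\simeq\bigoplus_\lambda W_{\lambda^c}\otimes W_\lambda,\qquad \dim\mathcal G=\sum_\lambda(\dim W_\lambda)^2. \tag{9}$$
Let $\Pi_\lambda$ project on the summand $\lambda$.

We can now evaluate the square roots. Let $Y_a$ be the part of $z^0_{a\alpha}$ that adds a given box, of content $k'$, to a given bosonic diagram $\nu$. It obeys $[B_{aa'},Y_{a''}]=\delta_{a'a''}Y_a$. Its commutator with the Casimir operator $\sum B_{aa'}B_{a'a}$ gives
$$(K+2k')Y_a=2\sum_{a'}B_{aa'}Y_{a'}-KY_a .$$
The corresponding box removed from $\lambda$ has content $k=N-K-k'$. Since $A_{a'a}=N\delta_{aa'}-B_{aa'}$, we find
$$\sum_{a'}B_{aa'}Y_{a'}=(N-k)Y_a,\qquad \sum_{a'}Y_{a'}A_{a'a}=(K+k)Y_a . \tag{10}$$
Both eigenvalues are at least $1$, so (3) is never singular. By iteration, (10) extends to polynomials in $B$ and $A$, and hence to all functions of these finite matrices. Therefore
$$\tilde c_{S\alpha}=\sum_T c_{T\alpha}\sum_{\lambda,\ \mu=\lambda-\square}\frac{\Pi_\mu G_{TS}\Pi_\lambda}{\sqrt{(N-k)(K+k)}},\qquad G_{TS}=\sum_a f_{Sa}b^\dagger_{Ta}. \tag{11}$$

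The $G_{TS}$ are known in gauge theory as quantum link operators [15]. We show that the denominator in (11) turns them into the entries of a truncated unitary matrix. The method is the normalization of a coherent-state representation by its overlap kernel [16], and the result is a non-Abelian relative of the slave rotor [17].

For $u\in U(N)$ define, with a fixed order of the factors,
$$|u\rangle=\prod_{T,a}\Big(b^\dagger_{Ta}-\sum_S u_{ST}f^\dagger_{Sa}\Big)|0\rangle,\qquad \langle u|u'\rangle=\det(1+u^\dagger u')^K. \tag{12}$$
For each $T$ the product over $a$ transforms as $\det$ under $U(K)$, so $|u\rangle\in\mathcal G$. Define $\mathcal T:L^2(U(N))\to\mathcal G$ by $\mathcal T\chi=\int du\,\chi(u)|u\rangle$, with normalized Haar measure.

A rotation $v$ of the index $S$ sends $|u\rangle$ to $|vu\rangle$. Thus $\mathcal T$ intertwines it with the left translation $(\ell(v)\chi)(u)=\chi(v^{-1}u)$. Let $P_\lambda$ project on the functions that transform as $W_\lambda$ under $\ell$. Equations (8), (12) and Schur orthogonality give $\mathcal T^\dagger\mathcal T=\sum_\lambda D_\lambda P_\lambda$. This operator has rank $\sum_\lambda(\dim W_\lambda)^2$, so $\mathcal T$ is onto by (9). It follows that
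$$\mathcal I=\sum_\lambda D_\lambda^{-1/2}\,\mathcal T^\dagger\Pi_\lambda\quad\text{obeys}\quad \mathcal I^\dagger\mathcal I=1,\qquad \mathcal I\mathcal I^\dagger=\sum_\lambda P_\lambda . \tag{13}$$

Each factor in (12) annihilates $|u\rangle$. With $L_{S'S}=\sum_a f^\dagger_{S'a}f_{Sa}$, this gives
$$G_{TS}|u\rangle=\sum_{S'}(K\delta_{SS'}-L_{S'S})\,u_{S'T}\,|u\rangle . \tag{14}$$
Regard $u_{ST}$ as a multiplication operator, and set $Z_S=\Pi_\mu\mathcal T u_{ST}P_\lambda$ at fixed $T$. This operator transforms like $f_{Sa}$:
$$L_{S'S''}Z_S-Z_S\,\ell_{S'S''}=-\delta_{SS'}Z_{S''},$$
where $\ell_{S'S''}$ are the generators of $\ell$. It therefore vanishes unless $\mu=\lambda-\square$. In that case it changes the $U(N)$ Casimir operator by $2k-N$, because transposition reverses contents. Hence
$$(2k-N)Z_S=-2\sum_{S'}L_{S'S}Z_{S'}-NZ_S,$$
that is, $\sum_{S'}L_{S'S}Z_{S'}=-kZ_S$. Equation (14) becomes $\Pi_\mu G_{TS}\mathcal TP_\lambda=(K+k)Z_S$. We insert $\mathcal TP_\lambda=D_\lambda^{1/2}\mathcal I^\dagger P_\lambda$ and $D_\mu/D_\lambda=(N-k)/(K+k)$ to obtain
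$$\Pi_\mu G_{TS}\Pi_\lambda=\sqrt{(N-k)(K+k)}\;\Pi_\mu\,\mathcal I^\dagger u_{ST}\,\mathcal I\,\Pi_\lambda . \tag{15}$$
This factor cancels the denominator in (11), and we arrive at
$$\tilde c_{S\alpha}=\mathcal I^\dagger\Big(\sum_T u_{ST}\,c_{T\alpha}\Big)\mathcal I. \tag{16}$$
The operators in parentheses are canonical fermions, because $u$ is unitary and its entries commute.

We turn to the whole lattice, identifying the Fock space of the $c_{xT\alpha}$ with $\mathcal F$. Let $\Gamma_x(v)$ rotate the components of shell $x$, so that $\Gamma_x(v)^\dagger c_{xS\alpha}\Gamma_x(v)=\sum_Tv_{ST}c_{xT\alpha}$. Define
$$\mathcal V=\prod_x\Gamma_x(u_x)\,\mathcal I_x .$$
The first identity in (5) is (16). The hopping terms of the second follow because different shells have different rotors. The remaining terms follow because $\sum_Tc^\dagger_{xT\alpha}c_{xT\alpha'}$ commutes with $\mathcal I_x$ and $\Gamma_x$. This proves (i).

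The range of $\mathcal V$ consists of the $\mathcal F$-valued functions $\Phi$ of the rotors that have two properties.

(a) For each $x$, only representations of $\Gamma_x(v)\ell_x(v)$ whose weights have all entries in $[0,K]$ occur in $\Phi$.

(b) $\Phi$ is invariant under $\Phi(u_x)\mapsto(\det w)^{K-Q}\Phi(u_xw)$, for diagonal $w$ acting on one shell and for permutation matrices $w$ acting on all shells of a site.

Property (a) is (13), since multiplication by $\Gamma_x(u_x)$ turns $\ell_x(v)$ into $\Gamma_x(v)\ell_x(v)$. Property (b) expresses the two replica conditions. Indeed, a replica rotation sends $|u\rangle$ to $(\det w)^K|uw^{-1}\rangle$. After $\mathcal I$, it therefore sends $\Psi(u)$ to $(\det w)^K\Gamma(w)\Psi(uw)$. On $\Phi(u)=\Gamma(u)\Psi(u)$ it acts as $\Phi(u)\mapsto(\det w)^K\Phi(uw)$. Note that (b) restricts the rotors alone.

Now decompose each rotor according to its highest weight $\kappa=(\kappa_1\ge\dots\ge\kappa_N)$ under $\ell_x$ alone. The corresponding projectors commute with left and right translations and with the fermions. They thus preserve (a) and (b), and by (5) $\kappa$ is conserved by $\tilde c$ and $H_0$. We define
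$$2J_x=\text{the number of entries of }\kappa\text{ outside the interval }[0,K-M]. \tag{17}$$

If $J_x=0$, every weight of the rotor has its entries in $[0,K-M]$. The weights of $\Gamma_x$ are the occupation numbers $n_{xS}=\sum_\alpha n_{xS\alpha}\in[0,M]$, so (a) holds automatically. The sector $\{J_x=0\}$ is therefore mapped onto $\mathcal F\otimes\mathcal R_0$, where $\mathcal R_0$ consists of the rotor functions that have all $J_x=0$ and obey (b). This space contains $\prod_x(\det u_x)^{Q-K}$, for which every $\kappa_S$ equals $K-Q$. For $K=M$ it contains only the constants. This proves (ii).

Equation (5) gives $H_0\ge E_F$, and by (ii) this value is attained. Within $\{J_x=0\}$ the operators $\tilde c$, $\widehat{c^\dagger_\alpha c_{\alpha'}}$ and $H_0$ act exactly as their free counterparts. All their static and dynamical correlation functions are thus those of free fermions.

Next we prove (6), which forces *every* ground state into this sector. The plan is to show that each entry counted in (17) prevents one component from filling or from emptying the shell, and that this costs energy.

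For a one-particle vector $\xi$, let $c^\dagger_S(\xi)=\sum\xi_{x\alpha}c^\dagger_{xS\alpha}$. Let $d_\pm$ be the block-diagonal part of $h_\pm$, let $e_{x\alpha}$ be the basis vectors, and set
$$r=\|h\|/\eta\ge1,\qquad \xi^\pm_{x\alpha}=h_\pm d_\pm^{-1}e_{x\alpha}.$$
The part of $\xi^\pm_{x\alpha}$ inside shell $x$ is $e_{x\alpha}$. From $h_\pm^2\le\|h\|h_\pm$ and $d_\pm\ge\eta$ we get
$$\|\xi^\pm_{x\alpha}\|^2\le r,\qquad \sum_{x\alpha}|\xi^\pm_{x\alpha}\rangle\langle\xi^\pm_{x\alpha}|=h_\pm d_\pm^{-2}h_\pm\le\frac r\eta\,h_\pm .$$
We also have
$$H_F-E_F=\sum_{S,\,x\alpha,\,x'\alpha'}\Big[(h_+)_{x\alpha,x'\alpha'}\,c^\dagger_{xS\alpha}c_{x'S\alpha'}+(h_-)_{x\alpha,x'\alpha'}\,c_{x'S\alpha'}c^\dagger_{xS\alpha}\Big]. \tag{18}$$
Both quadratic forms increase with their coefficient matrices. Hence
$$\sum_xO_x\le\frac r\eta\,(H_F-E_F),\qquad O_x=\sum_{S\alpha}\Big[c^\dagger_S(\xi^+_{x\alpha})c_S(\xi^+_{x\alpha})+c_S(\xi^-_{x\alpha})c^\dagger_S(\xi^-_{x\alpha})\Big]. \tag{19}$$

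Fix $x$ and $S$, and suppose that a vector $\Psi\in\mathcal F\otimes\mathcal R$ has no part with $n_{xS}=M$. We claim that
$$\|\Psi\|^2\le Mr^{M-1}\sum_\alpha\delta_\alpha^2,\qquad \delta_\alpha=\|c^\dagger_S(\xi^-_{x\alpha})\Psi\|. \tag{20}$$
To see this, let $p_\alpha=\prod_{\alpha'>\alpha}n_{xS\alpha'}$ and $q_\alpha=\|p_\alpha\Psi\|$. Then $q_0=0$, $q_M=\|\Psi\|$, and
$$q_\alpha^2=q_{\alpha-1}^2+\|p_{\alpha-1}c^\dagger_{xS\alpha}\Psi\|^2 .$$
Write $c^\dagger_{xS\alpha}=c^\dagger_S(\xi^-_{x\alpha})-c^\dagger_S(\xi^\perp)$, where $\xi^\perp$ lies outside the shell. The last operator commutes with $p_{\alpha-1}$ and has norm at most $\sqrt{r-1}$. Thus
$$q_\alpha^2\le q_{\alpha-1}^2+\big(\delta_\alpha+\sqrt{r-1}\,q_{\alpha-1}\big)^2\le\big(\delta_\alpha+\sqrt r\,q_{\alpha-1}\big)^2 .$$
Iteration and the Cauchy–Schwarz inequality give (20). Exchanging particles and holes, the same bound holds with $c_S(\xi^+_{x\alpha})$ if $\Psi$ has no part with $n_{xS}=0$.

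Now let $\Phi$ lie in the range of $\mathcal V$ and have a definite highest weight on every rotor. Fix a shell $x$, and let its highest weight $\kappa$ label a representation of dimension $d_\kappa$. Let $\Theta$ project rotor $x$ on the highest-weight vectors of this type. For $v\in U(N)$ set
$$\Phi_v=d_\kappa^{1/2}\,\Theta\,\ell_x(v)\prod_{x'}\Gamma_{x'}(v)\,\Phi .$$
The operator $O_x$ commutes with the global rotation $\prod_{x'}\Gamma_{x'}(v)$. Schur's lemma therefore gives
$$\int dv\,\|\Phi_v\|^2=\|\Phi\|^2,\qquad \int dv\,\langle\Phi_v|O_x|\Phi_v\rangle=\langle\Phi|O_x|\Phi\rangle .$$

Before $\Theta$ acts, the rotated vector still obeys (a) on shell $x$. It thus lies in the spectral subspace $0\le n_{xS}+\ell_{SS}\le K$ for every $S$. The projector $\Theta$ commutes with these operators and sets $\ell_{SS}=\kappa_S$. In $\Phi_v$ we therefore have
$$-\kappa_S\le n_{xS}\le K-\kappa_S .$$
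If $\kappa_S>K-M$, this excludes $n_{xS}=M$. If $\kappa_S<0$, it excludes $n_{xS}=0$. We apply (20) or its counterpart to each of these $2J_x$ components and integrate over $v$:
$$2J_x\|\Phi\|^2\le Mr^{M-1}\langle\Phi|O_x|\Phi\rangle .$$
Summing over $x$ and using (19) and (5) proves (6) for each choice of the highest weights. Since $H_0$ conserves them, (6) holds on all of $\mathcal H$.

For $M=K=1$ the bilinears of a shell generate a spin $N/2-J$, with lowering operator $z^0$. Its third component is $n-N/2$, where $n$ is the number of pseudofermions, so $J\le n\le N-J$. By skew Howe duality, the replica representation has a highest weight with $J$ twos, $N-2J$ ones and $J$ zeros. We saw that replica rotations act as $\det w$ times a right translation, and right translations carry the representation dual to $\kappa$. Hence $\kappa$ has $J$ entries $+1$, $J$ entries $-1$, and zeros otherwise. So $J_x=J$, and in the four-boson theory (17) is the quantum number of Ref. [4].

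The spin algebra gives $z^{0\dagger}z^0=(n-J)(N+1-n-J)$. Equation (3) divides this by $n(N+1-n)$, in agreement with the eigenvalues found in Ref. [4]. Consequently
$$n-\sum_S\tilde c^\dagger_S\tilde c_S=\frac{J(N+1-J)}{N+1-n}\ge J,\qquad N-n-\sum_S\tilde c_S\tilde c^\dagger_S=\frac{J(N+1-J)}{n+1}\ge J. \tag{21}$$
Place (18) between $\mathcal V^\dagger$ and $\mathcal V$. The result is the same nonnegative expression in the $\tilde c$'s, plus a correction to the terms with $x=x'$. The correction consists of the two differences in (21), multiplied by $(h_+)_{xx}$ and $(h_-)_{xx}$ respectively. This proves (7) and completes (iii).

The coefficient in (7) cannot be increased. In the four-boson theory with even $N$, the sector with all $J_x=N/2$ has $\tilde c=0$ and $n=N/2$. Its energy is exactly $E_F+\frac N2\operatorname{tr}|h|$.

Finally we prove (iv), with $K=M=Q$. Let $\lambda$ now denote the list of diagrams of all shells of one site, and consider
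$$\tilde c^{\,g}_{xS\alpha}=\sum_{\lambda,\ \mu=\lambda-\square}g(\mu,\lambda)\,\Pi_\mu\,\tilde c_{xS\alpha}\,\Pi_\lambda \tag{22}$$
with arbitrary complex numbers $g(\mu,\lambda)$. By (10), this class includes every replacement of $B^{-1/2}$ and $A^{-1/2}$ by other functions. For four bosons it includes every factor depending on the two pseudofermion numbers.

Suppose that in some state of $\mathcal H$ all products of the $\tilde c^{\,g}$ and $\tilde c^{\,g\dagger}$ of this site have the expectation values that canonical fermions have in some state. These expectation values determine all norms in the subspace that the products generate from the given state. The canonical anticommutation relations therefore hold on that subspace. It contains a vacuum $\Psi_0$, from which the $\tilde c^{\,g\dagger}$ generate an orthonormal Fock basis.

Applying all creation operators and then all annihilation operators returns $\pm\Psi_0$. Each creation operator adds a pseudofermion, and there are as many of them as pseudofermion modes on the site. So $\Psi_0$ has no pseudofermions there, and by the constraints it has no $c$ fermions there either. Hence $\mathcal V\Psi_0$ is independent of the rotors of the site.

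Let $\mathcal F_i$ be the Fock space of the site. By (a) and (b), the entire copy of $\mathcal F_i$ built on $\mathcal V\Psi_0$ lies in the range of $\mathcal V$. On this copy (22) acts as $c^g=\sum g(\mu,\lambda)\Pi_\mu c\,\Pi_\lambda$, where the $\Pi_\lambda$ project on the irreducible summands of $\mathcal F_i$ under $\prod_x[U(M)\times U(N)]$. The Fock basis just constructed spans the copy, by counting dimensions. So $c^g=\mathcal Uc\,\mathcal U^\dagger$ for a unitary $\mathcal U$ that fixes the vacuum.

Since $c^g$ and $c$ transform alike, $\mathcal U$ commutes with the group. Each summand occurs once, so $\mathcal U=\sum_\lambda e^{i\theta_\lambda}\Pi_\lambda$. Every transition $\lambda\to\lambda-\square$ does occur, as one sees by removing a corner particle from the state that fills $\lambda$. We conclude that
$$g(\mu,\lambda)=e^{i(\theta_\mu-\theta_\lambda)}. \tag{23}$$
On $\mathcal H$ these phases are removed by a unitary operator acting on the pseudofermions alone, which leaves the local terms of $H$ unchanged. In particular, $g=1$ is the only nonnegative choice. This proves (iv).

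In summary, the ordering (3) makes the noninteracting ground state exact at every finite $N$ in all the formulations considered. The bounds (6) and (7) exclude the level crossings left open in Ref. [4], and without ghost orbitals the criterion determines $z$ within the class (22). At positive temperature the sectors with $J_x>0$ contribute to the trace, so free-fermion correlations are guaranteed only if the trace is restricted to $\{J_x=0\}$. We have not treated formulations with anomalous (pairing) constraints, and we make no claim about the convergence of the $1/N$ expansion at $U\ne0$.
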